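\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,bm,hyperref}
\numberwithin{equation}{section}

\newcommand{\bb}{\bm{b}}
\newcommand{\Aa}{{\bf A}}
\newcommand{\Bb}{{\bf B}}
\newcommand{\Cc}{{\bf C}}
\newcommand{\Dd}{{\bf D}}
\newcommand{\Ee}{{\bf E}}
\newcommand{\Kk}{{\bf K}}
\newcommand{\Ll}{{\bf L}}
\newcommand{\Mm}{{\bf M}}
\newcommand{\NN}{{\bf N}}
\newcommand{\Pp}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\dl}{\delta^{\log}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
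\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{deflem}[thm]{Definition-Lemma}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The abundance defect in the canonical bundle formula]{The abundance defect in the canonical bundle formula for generalized lc pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14C20, 14D06}

\begin{abstract}
We attach to a nef $\bb$-divisor a non-negative integer, its abundance defect, which vanishes exactly when the divisor is abundant. For any generalized lc pair, we show that the defect of the nef part, measured on the variety and on its lc centers, does not increase under the canonical bundle formula of a contraction. The case of defect zero is a theorem of Jiao, Liu and Xie. Our bound is sharp, and it also holds for fibrations whose fibers are not log Calabi--Yau.
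\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are quasi-projective over $\mathbb C$. As in \cite{JLX22}, the nef part of a generalized pair (g-pair) is assumed to be NQC.

When a log canonical divisor is trivial along the fibers of a morphism, the canonical bundle formula descends it to a g-pair on the base. For a usual lc pair, the nef part of this g-pair is abundant \cite{Amb05,FG14}, log abundant \cite{Hu20}, and in fact $\bb$-semi-ample \cite{BFMT25}. One may also start from a g-pair $(X,B,\Mm)$ \cite{Fil20,FS20,HL19,JLX22}. The identity morphism shows that the new nef part $\Mm^Z$ can then be arbitrary, so the problem is to compare it with $\Mm$. Jiao, Liu and Xie proved the following.

\begin{thm}[{\cite[Theorem 1.4]{JLX22}}]\label{thm: jlx}
Let $(X,B,\Mm)/U$ be a glc g-pair and $f:X\to Z$ a projective surjective morphism$/U$ with $K_X+B+\Mm_X\sim_{\Rr,Z}0$. If $\Mm$ is $\bb$-log abundant$/U$, then the g-pair $(Z,B_Z,\Mm^Z)/U$ given by the canonical bundle formula has $\bb$-log abundant$/U$ nef part.
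\end{thm}

This says nothing once $\Mm$ fails to be abundant on $X$ or on a single glc center. We remove the hypothesis on $\Mm$, and then also the Calabi--Yau hypothesis on $f$. To do so we measure the failure of abundance.

\begin{defn}\label{defn: defect}
Let $\Dd$ be an NQC $\bb$-divisor over a projective variety $X$, of numerical dimension $\nu(\Dd)$. Let $e(\Dd)$ be the least dimension of a projective variety $Y$ such that $\Dd\sim_{\Rr}r^*\overline H$ for a dominant map $r:X\dashrightarrow Y$ and an $\Rr$-Cartier $\Rr$-divisor $H$ on $Y$. The \emph{abundance defect} of $\Dd$ is
$$\delta(\Dd):=e(\Dd)-\nu(\Dd)\geq 0.$$

Now let $(X,B,\Mm)/U$ be a glc g-pair and let $\Dd$ be NQC$/U$. If $E$ is $X$ or a prime divisor over $X$, then $\delta_E(\Dd)$ is the defect of $\Dd$ on a component of a very general fiber of $E$ over its image in $U$. The \emph{log defect} of $\Dd$ is
$$\dl_X(\Dd):=\max\{\delta_E(\Dd)\mid E=X,\text{ or }E\text{ is a glc place of }(X,B,\Mm)\}.$$
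\end{defn}

A nef divisor is abundant if and only if it is birationally the pullback of a big and nef divisor \cite{Kaw85}, \cite[Lemma 2.8]{Hu20}. So $\dl_X(\Dd)=0$ if and only if $\Dd$ is $\bb$-log abundant$/U$.

\medskip
\noindent\textbf{Canonical bundle formula for generalized pairs}. Our main theorem is the following.

\begin{thm}\label{thm: main}
Let $(X,B,\Mm)/U$ be a glc g-pair and $f:X\to Z$ a projective surjective morphism$/U$ onto a normal variety, with $K_X+B+\Mm_X\sim_{\Rr,Z}0$. Let $d$ be the number of connected components of a general fiber. Then the g-pair $(Z,B_Z,\Mm^Z)/U$ given by the canonical bundle formula satisfies
$$\dl_Z(\Mm^Z)\leq d\cdot\dl_X(\Mm).$$
In particular, $\dl_Z(\Mm^Z)\leq\dl_X(\Mm)$ if $f$ is a contraction.
\end{thm}

Theorem \ref{thm: jlx} is the case $\dl_X(\Mm)=0$. Equality occurs for all values of $d$ and $\dl_X(\Mm)$ (Example \ref{ex: sharp}). The statement becomes false if $\delta$ is replaced by $\nu-\kappa$ (Example \ref{ex: ruled}).

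For gklt g-pairs, the defect carried by the fibers does not reach the base.

\begin{thm}\label{thm: additive}
Let $(X,B,\Mm)$ be a projective gklt g-pair and $f:X\to Z$ a contraction with $K_X+B+\Mm_X\sim_{\Rr,Z}0$. Let $F$ be a very general fiber.
\begin{enumerate}
\item We have $\nu(\Mm+f^*\Mm^Z)=\nu(\Mm|_F)+\nu(\Mm^Z)$.
\item Assume that $-(K_F+B|_F)$ is $\Rr$-Cartier and nef, which holds if $\Mm$ descends to $X$ over the generic point of $Z$. Then
$$\delta(\Mm^Z)+\delta(-K_F-B|_F)\leq\delta(\Mm).$$
\end{enumerate}
\end{thm}

Thus $\Mm^Z$ is $\bb$-abundant whenever $\delta(\Mm)=\delta(-K_F-B|_F)$, however large this number is. This is a new sufficient condition in \cite[Question 1.3(2)]{JLX22}. When $\Mm$ does not descend to the general fiber, we do not know whether (2) holds with $\delta(\Mm|_F)$ as the fiber term.

\medskip
\noindent\textbf{Sub-adjunction formula for generalized pairs}. Theorem \ref{thm: main} gives the corresponding extension of \cite[Theorem 1.5]{JLX22}.

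\begin{thm}\label{thm: subadj}
Let $(X,B,\Mm)/U$ be a glc g-pair, $E$ a glc place, and $V$ the normalization of its center. Let $d$ be the number of connected components of a general fiber of $E\to V$, with $E$ taken normal. Then there is a glc g-pair $(V,B_V,\Mm^V)/U$ with
$$K_V+B_V+\Mm^V_V\sim_{\Rr}(K_X+B+\Mm_X)|_V\quad\text{and}\quad\dl_V(\Mm^V)\leq d\cdot\dl_X(\Mm).$$
\end{thm}

\noindent\textbf{Arbitrary fibrations and abundance}. Let $f$ be a contraction such that $K_X+B+\Mm_X$ is only pseudo-effective$/Z$. There is still a moduli part, Shokurov's \emph{maximal moduli part} \cite{Sho21,ACSS21}. It is a nef $\bb$-divisor $\NN$ over $X$, and $\NN\sim_{\Rr}f^*\Mm^Z$ in the Calabi--Yau case (Definition-Lemma \ref{deflem: moduli}).

\begin{thm}\label{thm: general}
Let $(X,B,\Mm)/U$ be a glc g-pair and $f:X\to Z$ a contraction$/U$ such that $K_X+B+\Mm_X$ is pseudo-effective$/Z$. Then the maximal moduli part satisfies $\delta_X(\NN)\leq\dl_X(\Mm)$. If $K_X+B+\Mm_X$ is nef$/Z$, then $\dl_X(\NN)\leq\dl_X(\Mm)$.
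\end{thm}

From this we get a form of abundance that holds for every nef part. For nef adjoint divisors, \cite[Theorem 1.6]{JLX22} is its case of defect zero.

\begin{cor}\label{cor: abundance}
Let $(X,B,\Mm)/U$ be a glc g-pair such that $K_X+B+\Mm_X$ is nef$/U$. Then $\dl_X(K_X+B+\Mm_X)\leq\dl_X(\Mm)$.
\end{cor}

\noindent\textbf{Remarks on the proof and on earlier work}. To treat a Calabi--Yau fibration, we replace $\Mm$ by $(1+s)\Mm$, which destroys the Calabi--Yau condition. The resulting maximal moduli part $\NN_s$ is abundant along the subvarieties on which $\Mm$ is trivial, and this bounds its defect. We then use a multiple of $\NN_s$ as the nef part of a new Calabi--Yau fibration. Theorem \ref{thm: additive}(1) for that fibration carries the bound down to $Z$.

We rely on two recent theorems: the $\bb$-semi-ampleness theorem \cite{BFMT25} and the existence of good minimal models \cite{Ope26,HJL26}. We also use the foliated cone theorem and adjunction of \cite{ACSS21,CHLX23}. Liu and Xu \cite{LX25} deduced abundance for algebraically integrable foliations from the usual abundance conjecture, and Proposition \ref{prop: semiample} follows their argument. Studying $K_X+B+tM$ for $t\gg0$ through the nef reduction of $M$ is an idea of Lazi\'c and Peternell \cite{LP20}. Theorem \ref{thm: additive}(1) is a numerical counterpart of Chang's inequality for anticanonical Iitaka dimensions \cite{Cha23}; when $\Mm^Z\equiv0$ it is related to the structure theorem of \cite{CH19}. The dichotomy in Theorem \ref{thm: lc} comes from the proof of \cite[Theorem 1.6]{JLX22}.

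\section{Preliminaries}

Our notation for g-pairs and $\bb$-divisors is that of \cite{JLX22}. In particular $a(E,X,B,\Mm)$ is the log discrepancy. A $\bb$-divisor is called $\Rr$-Cartier if it descends to some model. We identify an $\Rr$-Cartier divisor $D$ with $\overline D$ when speaking of $\nu$, $e$ and $\delta$.

\subsection{Numerical properties}

In this subsection $X$ is projective and $\Cc,\Cc',\Dd,\Dd'$ are NQC $\bb$-divisors over $X$. A point is \emph{very general} if it is generic over a countable field of definition of all the data. Effective and pseudo-effective divisors remain so on any subvariety through such a point. Restrictions to a subvariety are taken on a resolution of it.

We write $\Cc\preceq\Cc'$ if $c\Cc'-\Cc$ is pseudo-effective for some $c>0$, on a model to which both descend. We put
$$\nu(\Dd\mid\Cc):=\nu(\Dd+\Cc)-\nu(\Cc).$$

\begin{lem}\label{lem: nu}
\begin{enumerate}
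\item If $\Cc\preceq\Cc'$, then $\nu(\Cc)\leq\nu(\Cc')$ and $\nu(\Dd\mid\Cc')\leq\nu(\Dd\mid\Cc)$.
\item Let $X\to Z$ be a contraction with very general fiber $F$, and let $\Aa$ be the pullback of an ample divisor on $Z$. Then $\nu(\Dd\mid\Aa)=\nu(\Dd|_F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality follows by comparing intersection numbers of nef divisors one factor at a time. Let $D_0$ be ample and $D_1,\dots,D_k$ nef. By \cite[Theorems 2.25 and 4.6]{BH20}, the exponents with $D_0^{a_0}\cdots D_k^{a_k}>0$ are the bases of a discrete polymatroid. Its rank function is $I\mapsto\nu(\sum_{i\in I}D_i)$, so this function is submodular (see also \cite{HX22}). Hence $\nu(\Dd\mid\Cc')=\nu(\Dd\mid\Cc+\Cc')\leq\nu(\Dd\mid\Cc)$. For (2), consider the bases in which $\Aa$ has its largest exponent $\dim Z$. The largest exponent of $\Dd$ among them is $\nu(\Dd\mid\Aa)$ by the greedy algorithm, and is $\nu(\Dd|_F)$ by definition.
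\end{proof}

\begin{deflem}\label{deflem: reduction}
There is a dominant map $r:X\dashrightarrow Y$ with irreducible general fiber, called the \emph{reduction} of $\Dd$, such that
\begin{enumerate}
\item $\Dd\sim_{\Rr}r^*\overline H$ for a nef $\Rr$-divisor $H$ on $Y$, and
\item $r$ contracts every subvariety $V$ through a very general point with $\Dd|_V\sim_{\Rr}0$.
\end{enumerate}
Consequently $e(\Dd)=\dim Y$, and this is the least codimension of a subvariety $V$ as in (2).
\end{deflem}

\begin{proof}
We may assume that $X$ is smooth and $\Dd=\overline D$, where $D=\sum a_iD_i$ with $a_i>0$ and $D_i$ nef and Cartier. Consider the nef reduction of $\sum D_i$ \cite[Theorem 2.1]{BCE+02}. It is almost holomorphic, $D$ is numerically trivial on its geometric generic fiber $J$, and it contracts every $D$-trivial curve through a very general point.

Let $Q\subset\Pic^0(J)$ be the smallest abelian subvariety with $D|_J\in Q\otimes\Rr$. For $V\subset J$ with resolution $\tilde V$, we have $D|_{\tilde V}\sim_{\Rr}0$ if and only if $Q\to\Pic^0(\tilde V)$ is zero. Equivalently, $V$ is contracted by $J\to\Alb(J)\to Q^\vee$. The Stein factorization of this morphism is Galois invariant, so it spreads out to a map $r$ satisfying (2).

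On the generic fiber of $r$ we have $D\sim_{\Rr}0$. Pass to a model on which $r$ is an equidimensional morphism onto a smooth variety. There $D$ is $\Rr$-linearly equivalent to a nef vertical divisor, which is a pullback by Zariski's lemma.
\end{proof}

\begin{lem}\label{lem: defect}
\begin{enumerate}
\item The numbers $\nu,e,\delta$ are unchanged by pullback along a dominant map of projective varieties.
\item $\delta(\Dd+\Dd')\leq\delta(\Dd)+\delta(\Dd')$.
\item If $\Dd\sim_{\Rr}\Dd'+\Ee$ with $\Ee\geq0$, and $\Dd\preceq\Dd'$, then $\delta(\Dd)=\delta(\Dd')$.
\item $\delta(\Dd)=0$ if and only if $o_E(\Dd):=\inf\{\mult_E\Ee\mid 0\leq\Ee\sim_{\Rr}\Dd\}$ is zero for every prime divisor $E$ over $X$. In this case $\delta(\Dd|_V)=0$ for every $V$ through a very general point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is standard for $\nu$, and clearly $e$ cannot increase. Pullback by a surjection of normal projective varieties is injective on $\Pic\otimes\Rr$. So the image in $X$ of a very general fiber of the reduction of the pullback is contracted by the reduction of $\Dd$. Thus $e$ cannot decrease.

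(2) Let $\Aa,\Aa'$ be pullbacks of ample divisors by the reductions of $\Dd,\Dd'$. The product of the two reductions gives $e(\Dd+\Dd')\leq\nu(\Aa+\Aa')$. By Lemma \ref{lem: nu},
$$\nu(\Aa+\Aa')-\nu(\Dd+\Dd')=\nu(\Aa\mid\Dd+\Dd')+\nu(\Aa'\mid\Aa+\Dd')\leq\nu(\Aa\mid\Dd)+\nu(\Aa'\mid\Dd').$$
The right side is $\delta(\Dd)+\delta(\Dd')$.

(3) We have $\nu(\Dd)=\nu(\Dd')$. Let $V$ pass through a very general point. If one of $\Dd|_V,\Dd'|_V$ is $\Rr$-linearly trivial, then both are numerically trivial. Hence $\Ee|_V=0$ and both are $\Rr$-linearly trivial. So $e(\Dd)=e(\Dd')$.

(4) The equivalence is \cite[Lemma 2.8]{Hu20}. The rest holds because a big divisor is big on every subvariety through a very general point.
\end{proof}

\subsection{Canonical bundle formulas}

A \emph{place} of $X$ is a prime divisor over $X$ or $X$ itself. Every divisor has multiplicity $0$ along the place $X$. Let $f:X\to Z$ be surjective. A place $E$ of $X$ is \emph{horizontal}, and \emph{lies over} the place $Z$, if it dominates $Z$. Otherwise it is \emph{vertical}. Then $\ord_E|_{\mathbb C(Z)}=m_E\ord_T$ for a prime divisor $T$ over $Z$ and an integer $m_E>0$, and $E$ \emph{lies over} $T$.

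Let $(X,B,\Mm)/U$ be glc with $K_X+B+\Mm_X\sim_{\Rr,Z}0$. If $f$ is a contraction, the canonical bundle formula \cite[Theorem 2.23]{JLX22} gives a glc g-pair $(Z,B_Z,\Mm^Z)/U$ with $K_X+B+\Mm_X\sim_{\Rr}f^*(K_Z+B_Z+\Mm^Z_Z)$ and
\begin{equation}\label{equ: cbf}
a(T,Z,B_Z,\Mm^Z)=\min_{E\text{ over }T}a(E,X,B,\Mm)/m_E.
\end{equation}
By (\ref{equ: cbf}), the construction preserves gklt singularities and is compatible with composition of contractions. If $f$ is finite of degree $d$ with ramification divisor $R$, one takes $B_Z=\frac1df_*(R+B)$ and $\Mm^Z=\frac1df_*\Mm$ \cite[Theorem 4.5]{HL19}. In general one composes the two constructions along the Stein factorization.

\subsection{Fibred generalized pairs}

We use the minimal model program in the following form.

\begin{thm}\label{thm: mmp}
\begin{enumerate}
\item \textup{(\cite{Ope26}, \cite[Theorem 1.1]{HJL26})} Let $(X,B)/Z$ be an lc pair. If $K_X+B$ is pseudo-effective$/Z$, then it has a good minimal model$/Z$. If it is nef$/Z$, then it is semi-ample$/Z$.
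\item \textup{(By (1) and \cite{LT21,TX23})} Every $\Qq$-factorial glc g-pair over $Z$ has an MMP$/Z$ that ends with a minimal model or a Mori fiber space.
\end{enumerate}
\end{thm}

Let $f:X\to Z$ be a contraction$/U$. Put $\iota(E)=1$ for horizontal prime divisors $E$ and $\iota(E)=0$ for vertical ones. Let $\Kk_f$ be the canonical $\bb$-divisor of the foliation induced by $f$, and $K_f$ its trace on the model at hand. On high models $X'\to Z'$, near the generic point of $E$, it is $K_{X'}-f^*K_{Z'}$ if $E$ is horizontal. It is $K_{X'}+E-f^*(K_{Z'}+T)$ if $E$ lies over a divisor $T$.

\begin{defn}
A \emph{fibred g-pair} $(X/Z,B,\Mm)$ consists of $f$, an $\Rr$-divisor $B\geq0$, and an NQC$/U$ $\bb$-divisor $\Mm$, such that the \emph{adjoint divisor} $N:=K_f+B+\Mm_X$ is $\Rr$-Cartier and
$$\alpha(E):=\iota(E)-\mult_E(\overline N-\Kk_f-\Mm)\geq0$$
for every prime divisor $E$ over $X$. This is an lc generalized foliated quadruple in the sense of \cite{CHLX23}. Note that $B$ is horizontal. The \emph{lc places} are $X$ and the divisors with $\alpha(E)=0$.

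The fibred g-pair is \emph{klt} if $X$ is its only horizontal lc place, and \emph{minimal} if $N$ is nef$/U$. It is \emph{standard} if $X$ is $\Qq$-factorial, every horizontal lc place other than $X$ has center in $\lfloor B\rfloor$, and
\begin{equation}\label{equ: standard}
K_f=K_X+G-f^*(K_Z+\Sigma),\qquad G=\Supp f^*\Sigma,
\end{equation}
for a log smooth pair $(Z,\Sigma)$ with $\Sigma$ reduced.
\end{defn}

Under (\ref{equ: standard}), the local description of $\Kk_f$ gives
\begin{equation}\label{equ: alpha}
\alpha(E)=a(E,X,B+G,\Mm)-m_E\,a(T,Z,\Sigma)
\end{equation}
for $E$ over $T$, the last term being omitted for horizontal $E$. Thus $(X,B+G,\Mm)$ is glc, and its log canonical divisor is $\sim_{\Rr,Z}N$. In the klt case $(X,B+G-\eta f^*\Sigma,\Mm)$ is gklt for $0<\eta\ll1$. We call it the \emph{associated gklt g-pair}.

A \emph{toroidal model} of $f$ is an equidimensional toroidal contraction $(W,\Sigma_W)\to(Z',\Sigma)$, with $W$ $\Qq$-factorial and $Z'$ smooth, together with compatible birational morphisms $h:W\to X$ and $Z'\to Z$. We always require that $\Sigma_W$ contain the exceptional divisors and the preimage of the boundary. We also require that the $\Rr$-Cartier $\bb$-divisors given in advance descend, and that the divisorial places given in advance be components of $\Sigma_W$ or $\Sigma$. Such models exist, and $(W/Z',B_W,\Mm)$ is a standard fibred g-pair for every horizontal $0\leq B_W\leq\Sigma_W$; see \cite{AK00} and \cite[Theorem 2.2, Lemma 3.1]{ACSS21}.

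\begin{lem}\label{lem: foliated}
Let $(X/Z,B,\Mm)$ be a fibred g-pair.
\begin{enumerate}
\item Let $X\to U'$ be a morphism$/U$. If $N\cdot C\geq0$ for every curve $C$ contracted both by $f$ and by $X\to U'$, then $N$ is nef$/U'$.
\item Let $S\subset X$ be a prime divisor and an lc place, such that $T=f(S)$ is $Z$ or a divisor. Then $N|_{S^\nu}$ is the adjoint divisor of a fibred g-pair with nef part $\Mm|_S$, over the Stein factorization of $S^\nu\to T$. On a toroidal model $W$, the center of any of its horizontal lc places is the center of an lc place of $(X/Z,B,\Mm)$ over $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the cone theorem \cite[Theorem 3.9]{ACSS21}, \cite[Section 8]{CHLX23}, every $N$-negative extremal ray$/U'$ is spanned by a curve tangent to the foliation. Such a curve is contracted by $f$.

(2) The first statement is foliated adjunction \cite[Section 6]{CHLX23}. On $W$, the crepant boundary is the horizontal part of $\Sigma_W$ minus $\sum\alpha(P)P$, where $P$ runs over the components of $\Sigma_W$. By toroidal adjunction, the centers in question are strata of $\Sigma_W$ that dominate $T$ and lie in no $P$ with $\alpha(P)>0$. A toroidal divisor centered at such a stratum is an lc place over $T$.
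\end{proof}

\begin{lem}\label{lem: standard}
Let $(X/Z,B,\Mm)$ be a fibred g-pair.
\begin{enumerate}
\item If it is standard, then some $N$-MMP$/Z$ ends with a standard fibred g-pair that is minimal or has a Mori fiber space structure$/Z$.
\item It has a standard crepant model $X'\to X$ over a model $Z'$ of $Z$. We may take $Z'$ arbitrarily high, and require a given divisorial lc place to be a divisor on $X'$.
\item If it is standard and minimal, then it is a convex combination of minimal fibred g-pairs with rational coefficients and the same lc places. These have zero nef part if $\Mm=0$. In particular, $N$ is NQC$/U$.
\item Suppose it is standard and klt, and $D$ is an NQC$/Z$ divisor on $X$. For $c\gg0$, $\overline D$ descends to every model in any $(N+cD)$-MMP$/Z$.
\item Suppose it is klt and minimal and satisfies \textup{(\ref{equ: standard})}. Let $g:X\to Y$ be a contraction$/Z$ with $N\sim_{\Rr,Y}0$, and let $\Mm^Y$ be given by the canonical bundle formula for the associated gklt g-pair. Then $N\sim_{\Rr}g^*N_Y$, where $N_Y$ is the adjoint divisor of a klt minimal fibred g-pair $(Y/Z,B_Y,\Mm^Y)$.
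\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Theorem \ref{thm: mmp}(2) to $(X,B+G,\Mm)$. At each step (\ref{equ: standard}) is preserved and $\alpha$ does not decrease. It increases strictly on divisors centered in the modified locus. So each model is standard. Nef$/Z$ implies nef$/U$ by Lemma \ref{lem: foliated}(1).

(2) On a toroidal model, let $B_W$ be $h^{-1}_*B$ plus the reduced horizontal exceptional divisor. The adjoint divisor is $h^*N+\Xi$, where $\Xi=\sum\alpha(P)P$ over the exceptional $P$. Run the MMP as in (1), but over the normalized main component of $X\times_ZZ'$. It contracts only components of $\Xi$. On the output, $\Xi$ is nef$/X$ by Lemma \ref{lem: foliated}(1), hence zero by the negativity lemma.

(3) Write $\Mm=\sum\mu_j\Mm_j$ with $\Mm_j$ nef$/U$ and $\bb$-Cartier. Vary the vector formed by the $\mu_j$ and the coefficients of $B$ in the smallest rational affine space containing it. On a toroidal model, the finitely many numbers $\alpha(P)$ are rational affine functions of this vector. So nearby vectors give fibred g-pairs with the same lc places. These are nef$/Z$, because nefness of $K_X+B+G+\Mm_X$ defines a rational polytope \cite[Proposition 3.16]{HL18}. They are minimal by Lemma \ref{lem: foliated}(1).

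(4) Write $D=\sum r_iD_i$ with $r_i>0$ and $D_i$ nef$/Z$ and Cartier, and take $c>2\dim X/\min r_i$. By the bound on the length of extremal rays for the associated gklt g-pair, each step is trivial for every $D_i$. By the contraction theorem the $D_i$ descend and stay nef and Cartier (cf.\ \cite[Lemma 4.4]{BZ16}).

(5) The g-pair $(X,B+G,\Mm)$ has the same moduli part $\Mm^Y$. Let $(Y,\Delta_Y,\Mm^Y)$ be the g-pair that it induces. Let $N_Y$ be $K_Y+\Delta_Y+\Mm^Y_Y$ minus the pullback of $K_Z+\Sigma$; this defines $B_Y$. By (\ref{equ: cbf}) and the computation (\ref{equ: alpha}), we get $\alpha(D)=\min\alpha(E)/m_E$ for $D$ over $Y$. Here $E$ lies over $D$ and $m_E$ is taken with respect to $g$. So $\alpha(D)\geq0$, strictly if $D$ is horizontal. If $D\subset Y$, we may test with a divisor $E\subset X$, which gives $\alpha(D)\leq\iota(D)$. Hence $B_Y\geq0$.
\end{proof}

\subsection{The maximal moduli part}

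\begin{deflem}[cf.\ \cite{Sho21,ACSS21}]\label{deflem: moduli}
Let $f:X\to Z$ be a contraction$/U$ and $\Mm$ an NQC$/U$ $\bb$-divisor. Assume that, over a dense open subset of $Z$, $(X,B,\Mm)$ is a glc g-pair with $K_X+B+\Mm_X$ pseudo-effective$/Z$. Let $\Bb$ have coefficient $\mult_EB$ at the horizontal prime divisors $E\subset X$, and $\iota(E)$ at all other prime divisors over $X$. Put $\Ll:=\Kk_f+\Bb+\Mm$.

There is a largest nef$/U$ $\bb$-divisor $\NN\leq\Ll$, called the \emph{maximal moduli part}. It is the closure of the adjoint divisor of a standard minimal fibred g-pair with nef part $\Mm$, over an arbitrarily high model of $Z$. Moreover:
\begin{enumerate}
\item Let $T$ be a place of $Z$, and $\QQ$ an $\Rr$-Cartier $\bb$-divisor that is nef over a model of $Z$. If $\QQ\leq\Ll$ along all divisors that are horizontal or lie over $T$, then $\QQ\leq\NN$ along these divisors.
\item Over the generic point of $Z$ we have $\NN\leq\overline{K_X+B+\Mm_X}$. That is, the minimal fibred g-pair satisfies $\alpha(E)\geq a(E,X,B,\Mm)$ for horizontal $E$.
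\item If $(X/Z,B,\Mm)$ is a fibred g-pair, then $\NN$ is the largest nef$/U$ $\bb$-divisor $\leq\overline N$. Two minimal fibred g-pairs with the same nef part that are crepant over the generic point of $Z$ are crepant.
\item If $(X,B,\Mm)$ is glc and $K_X+B+\Mm_X\sim_{\Rr,Z}0$, then $\NN\sim_{\Rr}f^*\Mm^Z$.
\end{enumerate}
\end{deflem}

\begin{proof}
On a toroidal model, $(W/Z',\Bb_W,\Mm)$ is standard, so $\overline{\Ll_W}\leq\Ll$. Lemma \ref{lem: standard}(1) gives a minimal output $X'$, whose adjoint divisor is $\Ll_{X'}$. Put $\NN:=\overline{\Ll_{X'}}$, so that $\NN\leq\overline{\Ll_W}\leq\Ll$. By the negativity lemma, a $\bb$-divisor that is nef$/X'$ and has trace at most $\Ll_{X'}$ is at most $\NN$. This proves maximality, and so $\NN$ is independent of $W$. The same argument over the generic point of $T\subset Z'$ proves (1).

The negativity lemma over $X$ gives (2). It also gives the first part of (3), since $\overline N\leq\Ll$. For the second part of (3), the closure of each adjoint divisor is at most the $\bb$-divisor $\Ll$ of the other fibred g-pair, and we use maximality twice.

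For (4), let $\Bb^Z$ be the discriminant $\bb$-divisor and $\Kk^Z$ the canonical $\bb$-divisor of $Z$. Put
$$\QQ:=\overline{K_X+B+\Mm_X}-f^*(\Kk^Z+\Bb^Z)\sim_{\Rr}f^*\Mm^Z.$$
For $E$ over a divisor $T$,
$$\mult_E(\Ll-\QQ)=a(E,X,B,\Mm)-m_E\,a(T,Z,B_Z,\Mm^Z).$$
By (\ref{equ: cbf}) this is non-negative, and zero for some $E$ over $T$. Hence $\QQ\leq\NN\leq\Ll$. By (2), $\NN-\QQ$ is vertical. It is effective, nef over a high model of $Z$, and vanishes along some divisor over each $T$. So it is zero by Zariski's lemma.
\end{proof}

\section{Canonical bundle formula: the klt case}

In this section $U$ is a point. We prove Theorem \ref{thm: additive} and the following.

\begin{thm}\label{thm: klt}
Let $(X/Z,B,\Mm)$ be a klt minimal fibred g-pair. Then $\delta(N)\leq\delta(\Mm)$.
\end{thm}

We use one construction throughout.

\begin{setup}\label{setup}
Let $(X,B,\Mm)$ and $f$ be as in Definition-Lemma \ref{deflem: moduli}, and gklt over the generic point of $Z$. Take a toroidal model $W\to Z'$ on which the reduction $r:W\to Y$ of $\Mm$ is a morphism. Let $B_W$ be the strict transform of the horizontal part of $B$ plus $1-\eta$ times the reduced horizontal exceptional divisor. Here $\eta>0$ is rational, and so small that $B_W$ strictly exceeds the crepant boundary along these exceptional divisors. Put $N_W:=K_f+B_W+\Mm_W$.

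Let $s\geq-1$ be such that $N_W+s\Mm_W$ is pseudo-effective$/Z'$. Let $\NN_s$ be the maximal moduli part of the standard klt fibred g-pair $(W/Z',B_W,(1+s)\Mm)$. It is the largest nef $\bb$-divisor $\leq\overline{N_W}+s\Mm$. We have $\NN\leq\overline{N_W}\leq\Ll$ by Definition-Lemma \ref{deflem: moduli}(2), so $\NN_0=\NN$. By maximality, for $s'\geq s$ and $0\leq\lambda\leq1$,
\begin{equation}\label{equ: concave}
\NN_{s'}\geq\NN_s+(s'-s)\Mm,\qquad\NN_{\lambda s+(1-\lambda)s'}\geq\lambda\NN_s+(1-\lambda)\NN_{s'}.
\end{equation}
\end{setup}

The next statement is essentially due to Liu and Xu \cite{LX25}. We prove it in the form that we need.

\begin{prop}\label{prop: semiample}
Let $(X/Z,B,\Mm)$ be a klt minimal fibred g-pair with $\Mm$ $\bb$-semi-ample. Then $N$ is abundant.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We reduce to the case $\Mm=0$, preserving rationality of the coefficients and bigness over $Z$.

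Fix a prime divisor $E$ over $X$, lying over a place $T$. Use Set-up \ref{setup}, with $T\subset\Sigma$ if $T$ is a divisor. Choose a general $0\leq D\sim_{\Rr}\Mm_W$ such that $(W,\Sigma_W+D)$ is lc and $(W,B_W+D)$ is klt. We may assume $\Mm=\overline D$. Let $\Ll'$ and $\NN'$ be attached to the pair $(W,B_W+D)$ by Definition-Lemma \ref{deflem: moduli}. Since $\NN'_X\leq N$, we have $\NN'\leq\overline N$.

Let $P$ be horizontal or over $T$. Then $\alpha(P)\geq a(P,W,\Sigma_W)\geq\mult_P\overline D$ by (\ref{equ: alpha}), so $\mult_P(\overline N-\Kk_f)\leq\iota(P)$. Together with $h^*N\leq N_W$, this gives $\overline N\leq\Ll'$ along all such $P$. By Definition-Lemma \ref{deflem: moduli}(1), $\mult_E(\overline N-\NN')=0$. Hence $o_E(\overline N)\leq o_E(\NN')$. By Lemma \ref{lem: defect}(4), it suffices to show that $\NN'$ is abundant for each $E$.

\medskip
\noindent\textbf{Step 2}. We reduce to the case where $\Mm=0$, $B$ is rational, and $N$ is big$/Z$.

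By Step 1, Lemma \ref{lem: standard}(2)(3) and Lemma \ref{lem: defect}(2), we may assume that the fibred g-pair is standard, $\Mm=0$, and $B$ is rational. By Theorem \ref{thm: mmp}(1), $N$ is semi-ample$/Z$ and defines a contraction $g:X\to X_1$ over $Z$. The moduli part of an lc-trivial fibration with effective rational boundary is $\bb$-semi-ample \cite[Theorem 1.5]{BFMT25}. So we apply Lemma \ref{lem: standard}(5) to $g$, and then Step 1 to $X_1$.

\medskip
\noindent\textbf{Step 3}. We conclude. The log canonical models of the general fibers form a stable family. By the moduli theory of stable pairs \cite[Section 6]{KP17}, \cite{Kol23}, there are a generically finite surjection $Z_1\to Z$ with $Z_1$ smooth, a surjection $Z_1\to Z_2$, and a stable family $(Y_2,B_2)\to Z_2$ of maximal variation with the following property. Its pullback $(Y_1,B_1)\to Z_1$ agrees generically with the pullback of our family. The divisor $K_{Y_2/Z_2}+B_2$ is big \cite[Proposition 2.15]{PX17}.

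Stability is preserved by base change. So $(Y_1/Z_1,B_1,0)$ is a fibred g-pair with adjoint divisor $K_{Y_1/Z_1}+B_1$, and it is minimal by Lemma \ref{lem: foliated}(1). By the Hurwitz formula, the pullback of $N$ to the normalization of $X$ in $\mathbb C(Y_1)$ is also the adjoint divisor of a minimal fibred g-pair. The two are crepant by Definition-Lemma \ref{deflem: moduli}(3). Hence $\delta(N)=0$ by Lemma \ref{lem: defect}(1).
\end{proof}

\begin{prop}\label{prop: interior}
In Set-up \ref{setup}, assume that $\NN_{s_0}$ is defined and let $s>s_0$. Then through a very general point there is a subvariety $V$ with
$$\Mm|_V\sim_{\Rr}0,\qquad\NN_s|_V\sim_{\Rr}0,\qquad\codim V\leq\nu(\NN_s)+\delta(\Mm).$$
In particular $\delta(\NN_s)\leq\delta(\Mm)$.
\end{prop}

\begin{proof}
Write $\Mm\sim_{\Rr}r^*\overline H$ and take $t\gg s$. By Lemma \ref{lem: standard}(1)(4), the $(N_W+t\Mm_W)$-MMP$/Z'$ ends with a $\Qq$-factorial klt variety $X_t$ to which both $\NN_t$ and $\Mm$ descend. Let $\pi:W'\to X_t$ be a resolution dominating $W$. Fix an effective ample divisor $A$ on $Y$ and put $\Aa:=r^*\overline A$. Let $y\in Y$ be very general, and let $\Phi\subset W'$ be the fiber over $y$.

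\medskip
\noindent\textbf{Step 1}. We show that every fiber of $\pi$ that meets $\Phi$ lies in $\Phi$.

No rational curve $C\ni y$ has $H\cdot C=0$. Otherwise $\Mm$ would be $\Rr$-linearly trivial on the component of $r^{-1}(C)$ containing $\Phi$, against Definition-Lemma \ref{deflem: reduction}(2). So every $\Mm$-trivial rational curve in $W'$ that meets $\Phi$ lies in $\Phi$. The fibers of $\pi$ are rationally chain connected \cite[Corollary 1.5]{HM07}, and they are $\Mm$-trivial since $\Mm$ descends to $X_t$. The claim follows.

\medskip
\noindent\textbf{Step 2}. We show that $\NN_s|_\Phi$ is abundant.

Let $\NN'$ be the maximal moduli part of $(W/Z',B_W,(1+t)\Mm+\Aa)$. The nef part is the pullback of the ample divisor $(1+t)H+A$, so $\NN'$ is abundant by Proposition \ref{prop: semiample}. Maximality and the negativity lemma over $X_t$ give
$$\NN_t+\Aa\leq\NN'\leq\NN_t+\overline{\Aa_{X_t}}.$$
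Since $y\notin\Supp A$, Step 1 shows that $\pi^*\Aa_{X_t}$ is disjoint from $\Phi$. Hence $\NN_t|_\Phi=\NN'|_\Phi$, which is abundant by Lemma \ref{lem: defect}(4).

As $\Mm|_\Phi\sim_{\Rr}0$, the first inequality in (\ref{equ: concave}) shows that $(\NN_t-\NN_s)|_\Phi$ is $\Rr$-linearly equivalent to an effective $\bb$-divisor. As $s_0<s<t$, the second gives $\NN_t\preceq\NN_s$. So $\NN_s|_\Phi$ is abundant by Lemma \ref{lem: defect}(3).

\medskip
\noindent\textbf{Step 3}. Let $V\subset\Phi$ be a very general fiber of the reduction of $\NN_s|_\Phi$. By Step 2 and Lemma \ref{lem: nu},
$$\codim V=e(\Mm)+\nu(\NN_s|_\Phi)=e(\Mm)+\nu(\NN_s\mid\Aa)\leq e(\Mm)+\nu(\NN_s\mid\Mm).$$
By (\ref{equ: concave}) we have $\Mm\preceq\NN_s$, so the last term is $\nu(\NN_s)-\nu(\Mm)$.
\end{proof}

Until the proof of Theorem \ref{thm: additive} is complete, $(X,B,\Mm)$ and $f$ are as in that theorem. We put $n=\dim F$ and $\Pp=\Mm^Z$, and often omit pullbacks. In Set-up \ref{setup} we take $Z'$ such that $\Pp$ descends to it. Thus $\NN_0\sim_{\Rr}\Pp$.

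\begin{lem}\label{lem: replace}
Let $s>0$ and $\Mm':=\frac1s\NN_s$. Then $\Mm+\Pp\preceq\Mm'$, and there is a standard klt minimal fibred g-pair $(X_0/Z',B_0,\Mm')$ with adjoint divisor $\sim_{\Rr}(1+\frac1s)f^*\Pp_{Z'}$. Its associated gklt g-pair has moduli part $(1+\frac1s)\Pp$ over $Z'$.
\end{lem}

\begin{proof}
Let $(X_0/Z',B_0,\Mm)$ be the output of the $N_W$-MMP$/Z'$, with adjoint divisor $N_0$. By (\ref{equ: concave}), $\Ee:=\NN_s-\NN_0-s\Mm\geq0$, which gives the first claim. Since $\NN_s\leq\overline{N_W}+s\Mm$, the trace of $\Ee$ on $X_0$ is zero. Hence
$$K_f+B_0+\Mm'_{X_0}=(1+\tfrac1s)N_0,$$
and replacing $\Mm$ by $\Mm'$ changes $\alpha(E)$ to $\alpha(E)+\frac1s\mult_E\Ee$. This gives the second claim. The third follows from Definition-Lemma \ref{deflem: moduli}(3)(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: additive}(1)]
Let $\Aa$ be the pullback of an ample divisor $A$ on $Z'$. By Lemma \ref{lem: nu}(2), the assertion is $\nu(\Mm\mid\Pp)=\nu(\Mm\mid\Aa)$. Since $\Pp\preceq\Aa$, this is equivalent to
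\begin{equation}\label{equ: independent}
\nu(\Aa\mid\Mm+\Pp)=\nu(\Aa\mid\Pp).
\end{equation}
By Lemma \ref{lem: nu}(1), it suffices to find $\Cc\succeq\Mm+\Pp$ with $\nu(\Aa\mid\Cc)\geq\nu(\Aa\mid\Pp)$. After a small $\Qq$-factorialization, we may assume that $X$ is $\Qq$-factorial.

\medskip
\noindent\textbf{Step 1}. We treat the case where $\Mm_X$ is big$/Z$.

Take $s>0$ small. By the choice of $B_W$, over the generic point of $Z$ the divisor $N_W+s\Mm_W$ is at least the pullback of $K_X+B+(1+s)\Mm_X$. So $\Mm'=\frac1s\NN_s$ is big$/Z$. Put $k:=\nu(\Mm')-n\geq0$. As $\Mm'+\Aa$ is big, $\nu(\Aa\mid\Mm')=\dim Z-k$. Hence $\Cc=\Mm'$ works once we show that $\nu(\Pp)\geq k$. We may assume $k>0$.

Since $\Mm'+\Aa$ is big and nef and $\nu(\Mm')=n+k$, we have
$$0<(\Mm')^{n+k}\cdot(\Mm'+\Aa)^{\dim Z-k}=(\Mm')^{n+k}\cdot\Aa^{\dim Z-k}.$$
Restrict the fibred g-pair of Lemma \ref{lem: replace} over a general complete intersection of dimension $k$ in $Z'$, and keep the notation. It is still klt and minimal by Lemma \ref{lem: foliated}(2), and now $\Mm'$ is big. We must show that $\Pp_{Z'}$ is now big.

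Write $\Mm'\sim_{\Rr}c\Aa+\Ee$ with $c>0$ and $\Ee\geq0$. For $0<\epsilon\ll1$, the g-pair $(X_0,B_0+\epsilon\Ee_{X_0},(1-\epsilon)\Mm')$ is gklt and log Calabi--Yau over the generic point of $Z'$. Its maximal moduli part is nef, and the trace of that moduli part on $X_0$ is at most
$$K_f+B_0+\epsilon\Ee_{X_0}+(1-\epsilon)\Mm'_{X_0}\sim_{\Rr}f^*\big((1+\tfrac1s)\Pp_{Z'}-\epsilon cA\big).$$
So this divisor is pseudo-effective, and $\Pp_{Z'}$ is big.

\medskip
\noindent\textbf{Step 2}. We treat the general case by induction on $n$.

Suppose that $K_X+B$ is pseudo-effective$/Z$, and let $\NN'$ be the maximal moduli part of $(X,B)$. By maximality $\NN'+\Mm\leq\NN$. So $\Mm\preceq\Pp$, and (\ref{equ: independent}) holds.

Otherwise, a $(K_X+B)$-MMP$/Z$ ends with a Mori fiber space. This MMP is crepant for $(X,B,\Mm)$. So we may assume that $f$ factors through a contraction $X\to Z_1$ with $\dim Z_1<\dim X$ and $\Mm_X$ ample$/Z_1$. Let $(Z_1,B_1,\Pp_1)$ be the induced gklt g-pair. Its moduli part over $Z$ is $\Pp$. Let $\Aa_1$ be ample on $Z_1$.

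Step 1 for $X\to Z_1$ gives $\nu(\Mm\mid\Pp_1)=\nu(\Mm\mid\Aa_1)$. Since $\Pp_1\preceq\Pp_1+\Pp\preceq\Pp_1+\Aa\preceq\Aa_1$, it follows that $\nu(\Mm\mid\Pp_1+\Pp)=\nu(\Mm\mid\Pp_1+\Aa)$. Rearranging, and using the induction hypothesis for $Z_1\to Z$, we get
$$\nu(\Aa\mid\Mm+\Pp_1+\Pp)=\nu(\Aa\mid\Pp_1+\Pp)=\nu(\Aa\mid\Pp).$$
So $\Cc=\Mm+\Pp_1+\Pp$ works.
\end{proof}

\begin{prop}\label{prop: cy}
For every $s>0$ we have $\delta(\Mm^Z)+\delta(\NN_s|_F)\leq\delta(\Mm)$. In particular, $\delta(\Mm^Z)\leq\delta(\Mm)$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm: additive}(1) to the gklt g-pair of Lemma \ref{lem: replace}. Since $\Pp\preceq\NN_s$, we obtain
$$\nu(\NN_s)=\nu(\NN_s|_F)+\nu(\Pp).$$
Let $x$ be a very general point, $F$ the fiber through it, and $V\ni x$ the subvariety of Proposition \ref{prop: interior}. On $V$, the nef $\bb$-divisor $\NN_0$ and the effective $\bb$-divisor $\NN_s-\NN_0-s\Mm$ have $\Rr$-linearly trivial sum. So the latter vanishes on $V$, and $\NN_0|_V\sim_{\Rr}0$. Hence $\Pp|_{f(V)}\sim_{\Rr}0$. Also $\NN_s$ is $\Rr$-linearly trivial on each component of $V\cap F$ through $x$. Definition-Lemma \ref{deflem: reduction} on $Z$ and on $F$ gives
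$$\dim V\leq\dim f(V)+\dim_x(V\cap F)\leq\dim Z-e(\Pp)+n-e(\NN_s|_F).$$
Therefore
$$e(\Pp)+e(\NN_s|_F)\leq\codim V\leq\nu(\Pp)+\nu(\NN_s|_F)+\delta(\Mm).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: additive}(2)]
For small $s>0$, the restriction of $N_W+s\Mm_W$ to a very general fiber is $\Rr$-linearly equivalent to the pullback of $-s(K_F+B|_F)$ plus an effective exceptional divisor. The $\bb$-divisor $\NN_s|_F$ comes from a minimal model of this restriction. Since $-(K_F+B|_F)$ is nef, the negativity lemma gives $\NN_s|_F\sim_{\Rr}-s\,\overline{(K_F+B|_F)}$. Now apply Proposition \ref{prop: cy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: klt}]
We use induction on $\dim X$. We may assume that the fibred g-pair is standard.

Suppose that $N-\epsilon\Mm_X$ is pseudo-effective$/Z$ for some $0<\epsilon<1$. In Set-up \ref{setup} we have $N_W-\epsilon\Mm_W\geq h^*(N-\epsilon\Mm_X)$, so $\NN_{-\epsilon}$ is defined. Proposition \ref{prop: interior} with $s=0$ gives the result.

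Otherwise, apply Lemma \ref{lem: standard}(4) to $(X/Z,B,0)$ and $D=N$. For $0<\epsilon\ll1$, an $(N-\epsilon\Mm_X)$-MMP$/Z$ is crepant for $N$ and ends with a Mori fiber space $g:X'\to Y$, to whose base $N$ descends. Lemma \ref{lem: standard}(5) gives a klt minimal fibred g-pair $(Y/Z,B_Y,\Mm^Y)$. By induction and Proposition \ref{prop: cy},
$$\delta(N)=\delta(N_Y)\leq\delta(\Mm^Y)\leq\delta(\Mm).\qedhere$$
\end{proof}

\section{Canonical bundle formula: the general case}

We return to an arbitrary $U$. A klt minimal fibred g-pair restricts to one on each component of a very general fiber over $U$, as one sees on a toroidal model. So Theorem \ref{thm: klt} gives $\delta_X(N)\leq\delta_X(\Mm)$ for it. By Lemma \ref{lem: defect}(1), $\delta_E(\Dd)$ depends only on the center of $E$ on a model to which $\Dd$ descends.

A minimal fibred g-pair may have more lc places than the g-pair it comes from. The $\bb$-divisor $\RR$ below serves to discard the extra ones.

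\begin{thm}\label{thm: lc}
Let $(X/Z,B,\Mm)$ be a minimal fibred g-pair and $T$ a place of $Z$. Let $\RR$ be an $\Rr$-Cartier $\bb$-divisor such that $\overline N-\RR$ is nef over a model of $Z$, and $\RR\geq0$ along all divisors that are horizontal or lie over $T$. Let $\mathcal P$ be the set of lc places $E$ over $T$ with $\mult_E\RR=0$.

If $\delta_E(\Mm)\leq c$ for all $E\in\mathcal P$, then $\delta_E(N)\leq c$ for all $E\in\mathcal P$.
\end{thm}

\begin{proof}
We use induction on $\dim X$. By Lemma \ref{lem: standard}(2), we may assume that the fibred g-pair is standard, that $T$ is $Z$ or a divisor on $Z$, and that $\overline N-\RR$ is nef$/Z$.

\medskip
\noindent\textbf{Step 1}. We treat a divisor $E\in\mathcal P$.

We may assume $E\subset X$. Lemma \ref{lem: foliated}(2) gives a minimal fibred g-pair on $E^\nu$ with adjoint divisor $N|_{E^\nu}$. The $\bb$-divisor $\RR|_E$ is defined because $\mult_E\RR=0$. It is effective over the generic point of $T$, and $(\overline N-\RR)|_E$ is nef$/T$.

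Let $P'$ be a horizontal lc place of $E^\nu$ with $\mult_{P'}(\RR|_E)=0$. Take a toroidal model $W$ to which $\Mm$ and $\RR$ descend. The center of $P'$ on $W$ is not contained in $\Supp\RR_W$, and it is the center of an lc place $P$ of $X$ over $T$. So $P\in\mathcal P$, and $\delta_{P'}(\Mm|_E)=\delta_P(\Mm)\leq c$. The induction hypothesis gives $\delta_E(N)\leq c$.

\medskip
\noindent\textbf{Step 2}. We treat $E=X$. Here $T=Z$ and $\delta_X(\Mm)\leq c$.

Put $S=\lfloor B\rfloor$, and apply Lemma \ref{lem: standard}(4) to $(X/Z,B-S,\Mm)$ and $D=N$. For $0<\epsilon\ll1$, a terminating $(N-\epsilon S)$-MMP$/Z$ is crepant for $N$. We replace $X$ with its output. Then $(X/Z,B,\Mm)$ is still minimal, and $(X/Z,B-\epsilon S,\Mm)$ is klt.

Suppose that $N-\epsilon S$ is nef$/U$. Then $(X/Z,B-\frac\epsilon2S,\Mm)$ is klt and minimal, and $2(N-\frac\epsilon2S)-N$ is nef$/U$. Lemma \ref{lem: defect}(3) and Theorem \ref{thm: klt} give
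$$\delta_X(N)=\delta_X(N-\tfrac\epsilon2S)\leq\delta_X(\Mm)\leq c.$$

Otherwise there is a Mori fiber space $g:X\to Y$ over $Z$, to whose base $N$ descends, with $S$ ample$/Y$. Some component $S_1$ of $S$ dominates $Y$. On a general fiber of $g$, the $\bb$-divisor $\RR$ is effective and $-\RR$ is nef, so $\RR$ is zero there. Hence $S_1\in\mathcal P$. By Lemma \ref{lem: defect}(1) and Step 1, $\delta_X(N)=\delta_{S_1}(N)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Put $c=\dl_X(\Mm)$. We apply Theorem \ref{thm: lc} to the minimal fibred g-pair that defines $\NN$. By Definition-Lemma \ref{deflem: moduli}(2), its horizontal divisorial lc places are glc places of $(X,B,\Mm)$. Taking $T=Z$ and $\RR=0$, we get $\delta_X(\NN)\leq c$.

Now assume that $K_X+B+\Mm_X$ is nef$/Z$, and let $E$ be a glc place lying over $T$. Choose a log smooth model $(Z',\Sigma)$ of $Z$, with $T\subset\Sigma$ if $T$ is a divisor. Put
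$$\QQ:=\overline{K_X+B+\Mm_X}-f^*\overline{(K_{Z'}+\Sigma)},\qquad\RR:=\NN-\QQ.$$
Then $\QQ$ is nef$/Z'$. For a divisor $P$ that is horizontal or lies over $T$, we have
$$\mult_P(\QQ-\Kk_f-\Mm)=\iota(P)-a(P,X,B,\Mm).$$
So $\QQ\leq\Ll$ along such divisors, and Definition-Lemma \ref{deflem: moduli}(1) gives
$$0\leq\mult_P\RR=a(P,X,B,\Mm)-\alpha(P).$$
Thus the divisors in $\mathcal P$ are exactly the glc places of $(X,B,\Mm)$ over $T$. Theorem \ref{thm: lc} gives $\delta_E(\NN)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose first that $f$ is a contraction. Let $T$ be $Z$ or a glc place of $(Z,B_Z,\Mm^Z)$. By (\ref{equ: cbf}), some $E$ lying over $T$ is $X$ or a glc place of $(X,B,\Mm)$. By Definition-Lemma \ref{deflem: moduli}(4), Lemma \ref{lem: defect}(1) and Theorem \ref{thm: general},
$$\delta_T(\Mm^Z)=\delta_E(\NN)\leq\dl_X(\Mm).$$

By the Stein factorization, it remains to treat a finite $f$ of degree $d$. Let $T$ be a prime divisor over $Z$, and let $E_i$ be the divisors lying over it, of degrees $d_i$ over $T$. The Hurwitz formula gives
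$$d\cdot a(T,Z,B_Z,\Mm^Z)=\sum_id_i\,a(E_i,X,B,\Mm).$$
So, as observed in \cite{JLX22}, if $T$ is a glc place then all $E_i$ are glc places.

Let $\gamma:\hat Z\to Z$ be the Galois closure of $f$, and let $\sigma_1,\dots,\sigma_d:\hat Z\to X$ be the morphisms over $Z$. Then $\gamma^*\Mm^Z=\frac1d\sum_j\sigma_j^*\Mm$. Let $T$ be $Z$ or a glc place, and let $\hat T$ be a place of $\hat Z$ over $T$. By Lemma \ref{lem: defect}(1)(2),
$$\delta_T(\Mm^Z)\leq\sum_{j=1}^d\delta_{\hat T}(\sigma_j^*\Mm)\leq d\cdot\dl_X(\Mm).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: subadj}]
Take a gdlt modification on which $E$ is a divisor. Adjunction gives a glc g-pair $(E,B_E,\Mm|_E)/U$ whose log canonical divisor is the pullback of $K_X+B+\Mm_X$. On a log resolution, its glc centers are strata of the coefficient-one part of the crepant boundary of $(X,B,\Mm)$. Therefore
\begin{equation}\label{equ: adjunction}
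\dl_E(\Mm|_E)\leq\dl_X(\Mm).
\end{equation}
Now apply Theorem \ref{thm: main} to $E\to V$.
\end{proof}

\section{Abundance}

\begin{proof}[Proof of Corollary \ref{cor: abundance}]
Put $D=K_X+B+\Mm_X$. The $\bb$-divisor $\overline D$ is NQC$/U$, by \cite[Proposition 3.16]{HL18} on a gdlt modification. Let $X\to Z\to U$ be the Stein factorization. By Definition-Lemma \ref{deflem: moduli}(1)(2), the maximal moduli part of $X\to Z$ agrees with $\overline D$ over the generic point of $Z$. So Theorem \ref{thm: general} gives $\delta_X(D)\leq\dl_X(\Mm)$. For a glc place $E$, apply this to $(E,B_E,\Mm|_E)$ and use (\ref{equ: adjunction}).
\end{proof}

For instance, let $(X,B,\Mm)$ be projective and gklt, with $D=K_X+B+\Mm_X$ nef. Then $X$ is covered by subvarieties of dimension at least $\dim X-\nu(D)-\delta(\Mm)$ on whose resolutions $D\sim_{\Rr}0$. If $D$ is strictly nef, it follows that $\nu(D)\geq\dim X-\delta(\Mm)$.

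\section{Examples}

The first example shows that Theorem \ref{thm: main} is sharp, already for gklt g-pairs.

\begin{ex}\label{ex: sharp}
Fix $d,k\geq1$. Let $C$ be a smooth projective curve of genus at least $d$, and put $V=C^k$. Let $P\in\Pic^0(V)$ lie in no proper algebraic subgroup. With $V^{(j)}$ the $j$-th symmetric power, consider the finite morphism of degree $d$
$$f:X=V\times V^{(d-1)}\to Z=V^{(d)}.$$
Let $\Mm$ be the pullback of $P$ from the first factor. For $A$ sufficiently ample on $Z$, choose a general $0\leq B\sim_{\Qq}f^*A-K_X-\Mm_X$. Then $(X,B,\Mm)$ is gklt and $K_X+B+\Mm_X\sim_{\Qq,Z}0$.

View $P$ as a divisor class on $\Alb(V)$. Its pullback by a morphism from a smooth projective variety is torsion only if the morphism is constant. Hence $\delta(\Mm)=k$. The pullback of $d\,\Mm^Z$ to $V^d$ is the pullback of $P$ by the sum map $V^d\to\Alb(V)$, which is generically finite onto its image. Hence $\delta(\Mm^Z)=dk$.
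\end{ex}

\begin{ex}\label{ex: product}
Let $F$ and $Z$ be smooth projective varieties with $-K_F$ nef, and let $H$ be a nef divisor on $Z$. On $X=F\times Z$ take $B=0$ and $\Mm=\overline{-K_F+H}$. Then $\Mm^Z\sim_{\Qq}\overline H$, and Lemma \ref{lem: defect}(2) shows that equality holds in Theorem \ref{thm: additive}(2).
\end{ex}

The last example shows that $\nu-\kappa$ can increase, and that the defect can drop.

\begin{ex}\label{ex: ruled}
Let $Z$ be an elliptic curve and $P$ a non-torsion divisor of degree $0$ on it. Let $f:X=\mathbb P(\mathcal O_Z\oplus\mathcal O_Z(P))\to Z$ have tautological class $\xi$, so that $K_X\sim-2\xi+f^*P$. Take $B=0$. Both $2\xi$ and $-K_X$ are nef with $\nu=1$ and $\kappa=0$, so both have defect $1$.

For $\Mm=\overline{2\xi}$ we get $\Mm^Z\sim_{\Qq}\overline P$. Its defect is again $1$, but $\kappa(\Mm^Z)=-\infty$. For $\Mm=\overline{-K_X}$ we get $\Mm^Z\sim_{\Qq}0$, of defect $0$.
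\end{ex}

\end{document}
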